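\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RT}{\operatorname{Re}}
\newcommand{\IT}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Basin of attraction of solitary waves in the LLE]{Long-time dynamics and basin of attraction of solitary waves in the Lugiato-Lefever equation}
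\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lugiato-Lefever equation on $\R$ with small damping $\eps$ and small forcing. We prove that every solution starting near a soliton of the nonlinear Schr\"odinger equation (NLS), of any amplitude and velocity, converges to the constant background or to one of at most two solitary waves. The admissible distance from the soliton is independent of $\eps$. For the stable wave we find the radius of the basin of attraction, which is asymptotic to an explicit multiple of $\sqrt\eps$, and the exact decay rate $\eu^{-\eps t}$. Existence and stability are obtained for all small damping and forcing, up to the fold. The main tool is a Lyapunov function built from the Zakharov-Shabat eigenvalue and a time average over the radiation.
\end{abstract}

\maketitle

\section{Introduction}

The light field in a laser-driven Kerr resonator with anomalous dispersion is described by the Lugiato-Lefever equation (LLE) \cite{LL},
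$$
\iu u_t=-u_{xx}+(\zeta-\iu)u-|u|^2u+\iu\tilde f,\qquad x\in\R .
$$
Its localized stationary solutions are the pulses that generate frequency combs. Besides the stability of such a pulse, one would like to know which initial fields develop into it and what happens to the others. We address this question for large detuning $\zeta$. With $\eps=1/\zeta$ and $f=\tilde f/\sqrt\zeta$, a rescaling gives
\begin{equation}\label{LLE}
\iu u_t=-u_{xx}+u-|u|^2u+\iu\eps(-u+f),
\end{equation}
which reduces to the focusing NLS at $\eps=0$.

Formal perturbation theory, going back to Kaup and Newell \cite{KN}, predicts that an NLS soliton can lock its phase to the pump if $f>f_0:=2\sqrt2/\pi$. Existence and stability of the locked waves were charted numerically in \cite{BS}, and a rigorous continuation from NLS is given in \cite{GR}. The work closest to ours is that of Bengel \cite{B}. For fixed $f>f_0$ and $\eps$ small depending on $f$, he constructs two solitary waves, shows that exactly one is spectrally stable, and, following \cite{SS}, proves its asymptotic orbital stability in $H^1$. The size of the admissible perturbations and the decay rate depend on $\eps$ in an unspecified way. Bengel and de Rijk extended this to multipulses and periodic pulse trains \cite{BdR1} and to periodic forcing \cite{BdR2}, again with stability statements that are local for each fixed $\eps$. For LLE on a torus with fixed damping, \cite{B2} describes a basin of attraction along the translates of a stable wave in a weak external potential. We know of no rigorous result on the long-time dynamics of \eqref{LLE} in a neighborhood that does not shrink as $\eps\to0$.

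We prove three results. Theorem~\ref{thm:ex} extends the existence and stability theory of \cite{B} to all small values of $\eps$ and $\eps f$. Theorem~\ref{thm:dyn}, the main result, classifies the limits of all solutions starting in a fixed neighborhood of the NLS solitons. Theorem~\ref{thm:basin} gives the optimal size of perturbations and the optimal rate in the nonlinear stability theorem \cite[Theorem~3]{B}.

The difficulty is that the damping acts only on the time scale $1/\eps$. The spectral gap therefore does not control perturbations of fixed size, and the energy is indefinite at the stable wave. We separate the soliton from the radiation by the conserved eigenvalue of the Zakharov-Shabat operator \cite{ZS}, which is also the starting point of \cite{MP} for the unperturbed NLS. The remaining coupling is as strong as the damping, and we remove it by time averaging. We also use modulation as in \cite{W}, an operator identity from \cite{CGNT}, the potential well method of \cite{PS}, and \L ojasiewicz's convergence argument.

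\subsection{Main results}
We write $\|\cdot\|$ for the $H^1(\R)$-norm, and $u_\infty$ for the small constant solution of \eqref{LLE}. Let $Q=\sqrt2\sech$ and $Q_\eta(x)=\eta Q(\eta x)$. The NLS \emph{solitons} with parameters $(\eta,k)\in(0,\infty)\times\R$ are
\begin{equation}\label{sol}
\Phi(x)=\eu^{\iu\theta+\iu k(x-y)}Q_\eta(x-y),\qquad \theta,y\in\R .
\end{equation}
For $\eps=0$ they evolve by $\dot y=2k$ and $\dot\theta=\eta^2+k^2-1$. The stationary ones, with $(\eta,k)=(1,0)$, form the \emph{resonant orbit} $\mathcal O$.

\begin{Theorem}\label{thm:ex}
There are $\eps_1,\delta_1>0$ and a function $f_*(\eps)=f_0+O(\eps)$ such that the following holds for $0<\eps\le\eps_1$ and $0\le\eps f\le\eps_1$. The number of even stationary solutions $u$ of \eqref{LLE} with $u-u_\infty$ within $H^1$-distance $\delta_1$ of $\mathcal O$ is zero if $f<f_*$, one if $f=f_*$, and two if $f>f_*$. In the last case one of them, $u_-$, has a positive eigenvalue. The other, $u_+$, is spectrally stable, and every solution starting sufficiently close to it converges exponentially in $H^1$ to a nearby translate of it.
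\end{Theorem}

For fixed $f>f_0$ these are the waves of \cite{B}. They satisfy $u_\pm-u_\infty=\eu^{\pm\iu\theta_0}Q+O(\eps)$, where $\theta_0=\arccos(f_0/f)$.

\begin{Theorem}\label{thm:dyn}
Let $F>0$ and let $\Sigma\subset(0,\infty)\times\R$ be compact. There are $\delta,\eps_0>0$ such that the following holds for all $0<\eps\le\eps_0$ and $0\le f\le F$. Suppose that
$$
\|u(0)-u_\infty-\Phi\|\le\delta
$$
for a soliton $\Phi$ with $(\eta,k)\in\Sigma$. Then the solution $u$ of \eqref{LLE} is global, and $\|u(t)-u_{\rm lim}\|\to0$ as $t\to\infty$, where $u_{\rm lim}$ is either $u_\infty$ or a translate of one of the waves in Theorem~\ref{thm:ex}. The convergence is exponential if $f\ne f_*(\eps)$.
\end{Theorem}

In particular, $f_*(\eps)$ is the exact threshold below which all these solutions decay to the background. Above it, the outcome near $\mathcal O$ is decided by the tilted pendulum
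\begin{equation}\label{pend}
\theta_s=J,\qquad J_s=-U_0'(\theta),\qquad U_0(\theta)=4\theta-\sqrt2\pi f\sin\theta .
\end{equation}
For $f>f_0$ it has a saddle at $(-\theta_0,0)$, whose homoclinic loop encloses
$$
\mathcal D=\big\{(\theta,J):\ -\theta_0<\theta<2\pi-\theta_0,\ \ \tfrac12J^2+U_0(\theta)<U_0(-\theta_0)\big\}.
$$
Let $\mathcal D_{\rm out}$ be the open set of initial values whose forward orbit is unbounded. Modulo $2\pi$, the sets $\mathcal D$ and $\mathcal D_{\rm out}$ cover everything except the stable manifold of the saddle.

\begin{Theorem}\label{thm:basin}
Fix $f>f_0$. Consider data $u(0)=u_\infty+\eu^{\iu\theta}(Q+\sqrt\eps\,\nu)$ with $\nu$ in a fixed bounded subset of $H^1$, and put $J=\RT\int Q\nu\,dx$. For sufficiently small $\eps>0$ the following holds.
\begin{enumerate}[(i)]
\item If $(\theta,J)$ lies in a fixed compact subset of $\mathcal D$, then $u$ converges to a translate of $u_+$.
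\item If $(\theta,J)$ lies in a fixed compact subset of $\mathcal D_{\rm out}$, then $u$ converges to $u_\infty$.
\item Let $R(\eps)$ be the radius of the largest open $H^1$-ball around $u_+$ from which all solutions converge to translates of $u_+$. Then
$$
\lim_{\eps\to0}\frac{R(\eps)}{\sqrt\eps}=\frac{4\sqrt3}{\pi}\sqrt{\tan\theta_0-\theta_0}.
$$
\item Every solution converging to a translate of $u_+$ does so at the rate $O(\eu^{-\eps t})$. There is $C_\eps$ such that, whenever $v_0=u(0)-u_+$ is even and sufficiently small,
$$
C_\eps^{-1}\eu^{-\eps t}\|v_0\|\le\|u(t)-u_+\|\le C_\eps\eu^{-\eps t}\|v_0\|,\qquad t\ge0 .
$$
\end{enumerate}
\end{Theorem}

\begin{Remark}
By (iii), the nonlinear stability of $u_+$ is not uniform in $\eps$, whereas the classification in Theorem~\ref{thm:dyn} is. The list of limits in Theorem~\ref{thm:dyn} is incomplete for arbitrary data, because of the multipulses in \cite{BdR1}. We do not treat such data, nor unbounded $f$ in Theorem~\ref{thm:dyn}. Some bound on $\eps f$ in Theorem~\ref{thm:ex} is expected to be necessary, since an oscillatory instability is observed at stronger forcing \cite{BS}.
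\end{Remark}

\subsection{Outline of the paper}
Section~\ref{sec:ex} collects facts on the linearized NLS and proves Theorem~\ref{thm:ex}. The Lyapunov function is constructed in Section~\ref{sec:lyap}. It is applied in Sections~\ref{sec:dyn} and~\ref{sec:basin} to prove Theorems~\ref{thm:dyn} and~\ref{thm:basin}.

\section{Existence and spectral stability of solitary waves}\label{sec:ex}

We use the real scalar product $\la v,w\ra=\RT\int v\bar w\,dx$. A prime on a functional denotes its gradient, and a dot denotes a time derivative. Put $h=\eps f$. The background is analytic in $(\eps,h)$, with $u_\infty=-\iu h+O(h(\eps+h))$. The function $w=u-u_\infty$ solves
\begin{equation}\label{weq}
w_t=X(w):=-\iu H'(w)-\eps w,
\end{equation}
where
\begin{align*}
H(w)&=H_0(w)-\int\RT(\bar u_\infty w)|w|^2+\tfrac12|u_\infty|^2|w|^2+\big(\RT(\bar u_\infty w)\big)^2dx,\\
H_0(w)&=\int\tfrac12|w_x|^2+\tfrac12|w|^2-\tfrac14|w|^4dx .
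\end{align*}
This equation is locally well-posed in $H^1$, and solutions persist while they are bounded. We compute time derivatives for smooth solutions; the resulting identities extend to $H^1$ by continuous dependence. Let $M=\frac12\int|w|^2$ and $P=\frac12\IT\int\bar ww_x$ be mass and momentum. Then
\begin{equation}\label{bal}
\dot H=-\eps\la H'(w),w\ra,\qquad \dot P=-2\eps P .
\end{equation}
On the solitons \eqref{sol} we have $M=2\eta$ and $P=2\eta k$.

\subsection{The linearized NLS}
The linearization of NLS at $Q$ is $A=-\iu L$, where
$$
Lv=L_+\RT v+\iu L_-\IT v,\qquad L_+=L_0-3Q^2,\quad L_-=L_0-Q^2,\quad L_0=1-\partial_x^2 .
$$
With $\xi=\frac12\partial_\eta Q_\eta|_{\eta=1}$ we have $\la Q,\xi\ra=1$ and
\begin{equation}\label{ker}
\Ker L=\Span\{\iu Q,Q_x\},\qquad L\xi=-Q,\qquad L(\iu xQ)=-2\iu Q_x .
\end{equation}
Define
$$
Y=\{v\in H^1:\la v,\iu\xi\ra=\la v,xQ\ra=0\},\qquad Z=\{v\in Y:\la v,Q\ra=\la v,\iu Q_x\ra=0\},
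$$
and let $\Pi$ be the projection onto $Z$ along $\Span\{\iu Q,Q_x,\xi,\iu xQ\}$. Every $v\in Y$ decomposes as
\begin{equation}\label{mpr}
v=m\xi+p\,\iu xQ+r,\qquad m=\la v,Q\ra,\quad p=-\tfrac12\la v,\iu Q_x\ra,\quad r=\Pi v,
\end{equation}
and \eqref{ker} gives $\la Lv,v\ra=-m^2+4p^2+\la Lr,r\ra$.

The next lemma is known in substance, see \cite{W,Li}. We include a short derivation.

\begin{Lemma}\label{lem:lin}
On $Z$ the form $\la Lr,r\ra$ is equivalent to $\|r\|^2$, and the spectrum of $A$ lies in $\{\iu\omega:|\omega|\ge1\}$. The operators $\eu^{tA}\Pi$, $t\in\R$, are uniformly bounded on $L^2$ and $H^1$. Solutions $r=\Pi r$ of $r_t=Ar+\Pi(F_1+F_2)$ on $[0,T]$ satisfy, uniformly in $T$,
\begin{equation}\label{str}
\|r\|_{L^4_tL^\infty_x}\le C\big(\|r(0)\|_{L^2}+\|F_1\|_{L_t^{4/3}L_x^1}+\|F_2\|_{L_t^1L_x^2}\big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $S=\partial_x+\tanh x$. Direct expansion gives $S^*S=L_-$, $SS^*=L_0$ and $SL_+S^*=S^*L_0S$, see \cite{CGNT}. Hence $S^2L_+L_-=L_0^2S^2$ and $S^2L_+(S^*)^2=L_0^3$. Set
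\begin{align*}
Wg&=(S^*)^2L_0^{-1}\RT g+\iu L_+(S^*)^2L_0^{-2}\IT g,\\
W^\sharp r&=L_0^{-2}S^2L_+\RT r+\iu L_0^{-1}S^2\IT r .
\end{align*}
For $j\le2l$ the operator $\partial_x^jL_0^{-l}$ is convolution with a finite measure. So $W$ and $W^\sharp$ are bounded on $H^1$ and on $L^q$, $1\le q\le\infty$. The identities above yield
$$
W^\sharp W=I,\qquad AW=W(-\iu L_0),\qquad \la LWg,Wg\ra=\|g\|^2 .
$$
Since $\Ker S^2=\Span\{Q,xQ\}$, the kernel of $W^\sharp$ equals $\Ker\Pi$, and $W$ maps $H^1$ into $Z$. Thus $WW^\sharp=\Pi$ and $\eu^{tA}\Pi=W\eu^{-\iu tL_0}W^\sharp$. All claims now follow from the corresponding facts for the free Schr\"odinger group \cite{Caz}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}
\subsubsection*{\bf Reduction to a scalar equation}
For every $\theta\in\R$ we solve
\begin{equation}\label{LS}
X(z_\theta)=\Gamma(\theta)\eu^{\iu\theta}\xi,\qquad z_\theta=\eu^{\iu\theta}q_\theta,
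\end{equation}
for $\Gamma\in\R$ and an even function $q_\theta\in Y\cap H^3$ near $Q$. At $\eps=h=0$ a solution is $(q_\theta,\Gamma)=(Q,0)$, with linearization $(q,\Gamma)\mapsto Aq-\Gamma\xi$. This map is an isomorphism onto the even functions in $H^1$, because on even functions $A$ has kernel $\R\iu Q$ and range $Q^\perp$. The implicit function theorem gives a locally unique solution, analytic in $(\theta,\eps,h)$ and $2\pi$-periodic in $\theta$. Every even stationary solution near $\mathcal O$ can be written as $\eu^{\iu\theta}q$ with $q\in Y$, and by the equation $q$ is close to $Q$ in $H^3$. So these solutions are exactly the $z_\theta$ with $\Gamma(\theta)=0$.

We pair \eqref{LS} with $\eu^{\iu\theta}Q$ and use $\int Q^2=4$ and $\int Q^3=\sqrt2\pi$. This gives $\Gamma=-4\eps+\sqrt2\pi h\cos\theta+O(\eps^2+h^2)$. For $h=0$, gauge invariance makes $\Gamma$ independent of $\theta$. Therefore
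\begin{equation}\label{Gam}
\Gamma(\theta)=\Gamma_0(\eps)+h\big(\sqrt2\pi\cos\theta+O(\eps+h)\big),\qquad\Gamma_0(\eps)=-4\eps+O(\eps^2),
\end{equation}
with an analytic remainder. For $h>0$ the function $\Gamma$ thus has exactly two critical points per period, both nondegenerate. Its minimum is negative. Its maximum increases strictly with $h$ and vanishes at $h=\eps f_*(\eps)$, where $f_*=f_0+O(\eps)$. This proves the count of solutions. For $f>f_*$ there are two zeros $\theta_-<\theta_+$, with $\Gamma'(\theta_-)>0>\Gamma'(\theta_+)$, and we set $u_\pm=u_\infty+z_{\theta_\pm}$.

\subsubsection*{\bf Spectrum}
Let $z=z_\theta$ with $\Gamma(\theta)=0$. The linearization of \eqref{weq} is $\mathcal A-\eps$, where $\mathcal A=-\iu H''(z)$. After rotation by $\eu^{-\iu\theta}$, the operator $\mathcal A$ is a bounded perturbation of $A$ of size $O(\eps+h)$. Its Riesz projection $\Pi_c$ for the disc $|\lambda|<1/2$ is therefore close to the rotated $I-\Pi$ and has rank four. By Lemma~\ref{lem:lin}, the conserved form $\la H''(z)v,v\ra$ is coercive on $\Ker\Pi_c$. Hence $\eu^{t\mathcal A}$ is bounded on $\Ker\Pi_c$ uniformly in $t\in\R$, and the corresponding spectrum of $\mathcal A-\eps$ lies on $\RT\lambda=-\eps$.

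The range of $\Pi_c$ is the sum of an even and an odd plane. On each, $\mathcal A$ is skew for the nondegenerate form $\la\iu\,\cdot,\cdot\ra$ and so has trace zero. The odd plane contains $z_x\in\Ker(\mathcal A-\eps)$, so it carries the eigenvalues $0$ and $-2\eps$ of $\mathcal A-\eps$. In the even plane we use the basis $e_1=\Pi_c\partial_\theta z_\theta$, $e_2=\Pi_c\eu^{\iu\theta}\xi$. Differentiating \eqref{LS} and using $A\xi=\iu Q$, we get
$$
(\mathcal A-\eps)e_1=\Gamma'(\theta)e_2,\qquad(\mathcal A-\eps)e_2=(1+O(\eps+h))e_1+O(\eps+h)e_2 .
$$
The even eigenvalues are thus the roots of
\begin{equation}\label{char}
\lambda^2+2\eps\lambda-\Gamma'(\theta)\big(1+O(\eps+h)\big)=0 .
\end{equation}
At $\theta_-$ one root is positive. At $\theta_+$ both have negative real part.

\subsubsection*{\bf Local stability}
At $\theta_+$ we conclude that $\eu^{t(\mathcal A-\eps)}$ converges exponentially to the spectral projection $\Pi^0$ onto $\R z_x$. Choose $T$ with $\|\eu^{T(\mathcal A-\eps)}-\Pi^0\|\le1/4$. If $a=\|w(0)-z\|$ is small, Duhamel's formula shows that $w(T)$ lies within $a/4+O(a^2)\le a/2$ of a translate $z(\cdot-y)$ with $y=O(a)$. Iterating this step completes the proof. \qed

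\section{Nonlinear stability analysis}

From now on $0\le f\le F$ and $\eps$ is small. Unless stated otherwise, constants depend only on $F$. We write $H=H_0+\eps H_1$ and $X=X_0+\eps X_1$, so that $X_1(w)=-\iu H_1'(w)-w$ is a smooth map on $H^1$. At $\eps=0$ we have $H_1(w)=f\IT\int|w|^2w$, and hence
\begin{equation}\label{H1}
H_1(\Phi)=\sqrt2\pi f\eta^2\sin\theta+O(k^2).
\end{equation}
Put $\tau=\Gamma/\eps$. By \eqref{Gam}, $\tau=-U_0'+O(\eps)$. Moreover $q_\theta=Q+O(\eps)$, and pairing \eqref{LS} with $\iu\eu^{\iu\theta}\xi$ gives, by \eqref{ker} and \eqref{H1},
\begin{equation}\label{Qq}
\la Q,q_\theta-Q\ra=\eps\sqrt2\pi f\sin\theta+O(\eps^2).
\end{equation}
These expansions may be differentiated in $\theta$. We define $U:\R\to\R$ by
$$
U'(\theta)=-\tau(\theta)\la\xi,q_\theta\ra,\qquad U(0)=0 .
$$
Then $U'=U_0'+O(\eps)$ is periodic, with mean $\bar U=4+O(\eps)$.

\subsection{A Lyapunov function near the resonant orbit}\label{sec:lyap}

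\subsubsection*{\bf Modulation}
By the implicit function theorem, a solution near $\mathcal O$ can be written as
$$
w=\eu^{\iu\theta}(q_\theta+v)(\cdot-y),\qquad v\in Y,
$$
with real $C^1$-functions $\theta(t)$ and $y(t)$. With $m,p,r$ as in \eqref{mpr}, set
$$
\rho^2=4p^2+\la Lr,r\ra,\qquad d^2=m^2+\rho^2,\qquad D=d^2+\eps\tau(\theta)^2 .
$$
By Lemma~\ref{lem:lin}, $d$ is equivalent to $\|v\|$. Writing $q=q_\theta$, we have
\begin{equation}\label{veq}
\begin{split}
v_t+\dot\theta(\iu q+\partial_\theta q+\iu v)-\dot y(q_x+v_x)&=\eu^{-\iu\theta}X(\eu^{\iu\theta}(q+v))\\
&=\eps\tau\xi+Av+O_{H^1}(d^2+\eps d).
\end{split}
\end{equation}
Pairing with $\iu\xi$ and $xQ$ gives a linear system for $(\dot\theta,\dot y)$. Its solution is smooth in $(v,\theta,\eps,f)$ and vanishes at $v=0$. From \eqref{ker} we obtain
\begin{equation}\label{mod}
\begin{gathered}
\dot\theta=m+O(d^2+\eps d),\qquad\dot y=2p+O(d^2+\eps d),\\
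v_t=Ar+\eps\tau\xi+O_{L^2}(d^2+\eps d).
\end{gathered}
\end{equation}
Since $q$ is even, we also have $P=2p+O(d^2+\eps d)$.

\subsubsection*{\bf The soliton mass}
The Zakharov-Shabat operator
$$
\begin{pmatrix}\partial_x&-w/\sqrt2\\-\bar w/\sqrt2&-\partial_x\end{pmatrix}\quad\text{on }L^2(\R,\C^2)
$$
has essential spectrum $\iu\R$, and its eigenvalues are conserved by the NLS flow \cite{ZS}. For $w=Q$ it has the eigenvalue $1/2$ with eigenfunction $(\psi_1,\psi_2)=\sech(x)(\eu^{-x/2},-\eu^{x/2})$. The transposed operator has the eigenfunction $(\psi_2,\psi_1)$, and $\int\psi_1\psi_2=-2$, so the eigenvalue is simple. Let $\Lambda(w)$ be four times its continuation, which is real-analytic with respect to perturbations in $L^\infty$. First-order perturbation theory gives
\begin{equation}\label{Lam}
\Lambda(Q+v)=2+\la v,Q\ra-\iu\la v,\iu Q_x\ra+O(\|v\|_{L^\infty}^2).
\end{equation}
The second-order term is a bounded quadratic function of the products $v\psi_j,\bar v\psi_j\in L^2$. It is therefore a compact form on $H^1$.

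The eigenvalue is invariant under rotations and translations. The scaling $w\mapsto\eta w(\eta\,\cdot)$ multiplies $\Lambda$ by $\eta$, and multiplication by $\eu^{\iu kx}$ adds $2\iu k$. So $\Lambda$ is defined near every soliton, with $\Lambda(\Phi)=2(\eta+\iu k)$. We call $\mu=\RT\Lambda$ the \emph{soliton mass}. It transforms like $M$ under these symmetries. Hence \eqref{Lam} implies $\mu'(\Phi)=\Phi$ at every soliton.

\begin{Proposition}\label{prop}
There is $\sigma\in(0,1]$ with the following property. For every $\kappa>0$ there are $\delta_\kappa,\eps_\kappa>0$ and, for $\eps\le\eps_\kappa$, continuous functions $\mathcal P,\mathcal R$ of $(\theta,v)$ such that, as long as $d\le\delta_\kappa$,
\begin{align}
|\mathcal P-\tfrac12m^2|+|\mathcal R-\tfrac12\rho^2|&\le\kappa D,\label{Pa}\\
\tfrac{d}{dt}\big(\mathcal P+\eps U(\theta)\big)&\le-\eps m^2-\sigma\eps^2\tau^2+\kappa\eps D,\label{Pb}\\
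\dot{\mathcal R}&\le-\eps\rho^2+\kappa\eps D.\label{Pc}
\end{align}
\end{Proposition}

\begin{proof}
We abbreviate $\err=d^3+\eps d^2+\eps|\tau|d$ and note that $\err\le C(d+\sqrt\eps)D$.

\emph{Step 1 (Relative energy).} Let $z=z_\theta(\cdot-y)$, $\tilde v=w-z$ and
$$
\mathcal B=H(w)-H(z)-\la H'(z),\tilde v\ra=\tfrac12(\rho^2-m^2)+O(\err).
$$
Then $\dot{\mathcal B}=\la H'(w)-H'(z),w_t\ra-\la\partial_tH'(z),\tilde v\ra$. We insert $H'(w)=\iu(w_t+\eps w)$ and $H'(z)=\iu(X(z)+\eps z)$. We also use the identity $\la\iu X(z),\tilde v\ra=\eps\tau\la\iu\xi,v\ra=0$ and its time derivative. The result is
\begin{align*}
\dot{\mathcal B}&=\eps\la\iu\tilde v,w_t\ra-\eps\la\iu z_t,\tilde v\ra-\la\iu X(z),z_t\ra\\
&=-\eps\la H'(w)-H'(z),\tilde v\ra-\eps\la\iu z_t,\tilde v\ra-\la\iu X(z),z_t\ra .
\end{align*}
Since $\partial_\theta q\in Y$ and $q_x$ is odd, $\la\iu X(z),z_t\ra=\eps\tau\la\xi,q\ra\dot\theta=-\eps U'\dot\theta$. By \eqref{mod}, $\la\iu z_t,\tilde v\ra=-m^2+4p^2+O(\err)$. Consequently
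\begin{equation}\label{B}
\tfrac{d}{dt}(\mathcal B-\eps U)=\eps(2m^2-\rho^2-4p^2)+O(\eps\err).
\end{equation}

\emph{Step 2 (Evolution of the soliton mass).} Let $n=\mu(w)-\mu(z)=m+O(d^2+\eps d)$ and $\Psi_\theta(\varphi)=\la\mu'(\varphi),\eu^{-\iu\theta}X_1(\eu^{\iu\theta}\varphi)\ra$. Since NLS conserves $\mu$, we have $\la\mu',X_0\ra=0$. Hence
$$
\dot n=\eps\Psi_\theta(q+v)-\dot\theta\,\partial_\theta\mu(q_\theta),\qquad\Psi_\theta(q)=\tau\la\mu'(q),\xi\ra=\tau(1+O(\eps)).
$$
Let $\ell_\theta$ be the derivative of $\Psi_\theta$ at $Q$ for $\eps=0$. By $\mu'(\Phi)=\Phi$ and \eqref{H1}, we have at $\eps=0$
$$
\Psi_\theta(\eu^{\iu kx}Q_\eta)=-4\eta+\sqrt2\pi f\eta^2\cos\theta+O(k^2).
$$
So $\ell_\theta(\xi)=-2+\sqrt2\pi f\cos\theta$ and $\ell_\theta(\iu xQ)=0$. By \eqref{Qq}, $\partial_\theta\mu(q_\theta)=\eps\sqrt2\pi f\cos\theta+O(\eps^2)$. The two terms containing $m\cos\theta$ cancel, and we find
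\begin{equation}\label{n}
\dot n=\eps\tau(1+O(\eps))-2\eps m+\eps\ell_\theta(r)+O(\eps d^2+\eps^2d).
\end{equation}

\emph{Step 3 (Pendulum energy).} Put $\mathcal K=\frac12n^2+\frac1{12}n^3+\frac14nP^2$. From \eqref{bal}, \eqref{mod} and \eqref{n},
$$
\tfrac{d}{dt}(\mathcal K+\eps U)=\eps\tau(\partial_n\mathcal K-\dot\theta)-2\eps m^2+\eps m\ell_\theta(r)+O(\eps\err).
$$
Let $\Delta(v)$ be the value of $\partial_n\mathcal K-\dot\theta$ at $\eps=0$. It does not depend on $\theta$, and $\partial_n\mathcal K-\dot\theta=\Delta(v)+O(\eps d)$. The linear terms of $\partial_n\mathcal K$ and $\dot\theta$ both equal $m$. Thus $\Delta(v)=\bb_0(v)+O(d^3)$ with a quadratic form $\bb_0$ on $Y$.

This form is compact. Indeed, it consists of the second-order term of $\mu$, products of linear functionals, and the pairing of $\iu\xi$ with the quadratic part of the nonlinearity. Next, the functions $v=\eu^{\iu kx}Q_\eta-Q$ form a surface in $Y$ tangent to $\Span\{\xi,\iu xQ\}$. On this surface
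$$
\Delta=(\eta^2-1+\eta^2k^2)-(\eta^2+k^2-1)=(\eta^2-1)k^2
$$
vanishes to third order. Hence $\bb_0(v)=0$ whenever $r=0$. We have shown that
\begin{equation}\label{K}
\tfrac{d}{dt}(\mathcal K+\eps U)=-2\eps m^2+\eps\bb_\theta(v)+O(\eps\err),\qquad\bb_\theta(v)=-U_0'(\theta)\bb_0(v)+m\ell_\theta(r).
\end{equation}
Here $\bb_\theta$ is a linear combination, with coefficients $1$, $f\cos\theta$ and $f\sin\theta$, of three fixed compact quadratic forms that vanish for $r=0$.

\emph{Step 4 (Averaging).} Let $\bb$ be one of these three forms, and let $\kappa'>0$. Since $\bb$ vanishes for $r=0$, it is a compact bilinear form evaluated at $(v,r)$. So there is a finite sum
$$
\tilde\bb(v)=\sum_j\la v,\varphi_j\ra\la r,\tilde\varphi_j\ra
$$
with Schwartz functions $\varphi_j,\tilde\varphi_j$ such that $|\bb-\tilde\bb|\le\kappa'd^2$. Put $v^s=m\xi+p\,\iu xQ+\eu^{sA}r$ and
$$
\chi(v)=\int_0^T\Big(1-\frac sT\Big)\tilde\bb(v^s)\,ds .
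$$
By \eqref{mod} and Lemma~\ref{lem:lin}, $\partial_tv^s=\partial_sv^s+O_{L^2}(\eps|\tau|+d^2+\eps d)$. As $\tilde\bb$ is bounded on $L^2$, integration by parts in $s$ gives
$$
\dot\chi=-\tilde\bb(v)+\frac1T\int_0^T\tilde\bb(v^s)\,ds+O_{\tilde\bb,T}(\err).
$$
By \eqref{str}, the mean value is $O_{\tilde\bb}(T^{-1/4}d^2)$. We choose $\kappa'$ small and then $T$ large, and we combine the three correctors with the coefficients $1,f\cos\theta,f\sin\theta$. Differentiating these coefficients contributes only $O_\kappa(d^3)$. We obtain $\chi_\theta(v)=O_\kappa(d^2)$ with
\begin{equation}\label{chi}
\big|\tfrac{d}{dt}\chi_\theta+\bb_\theta(v)\big|\le\tfrac12\kappa d^2+C_\kappa\err .
\end{equation}

\emph{Step 5 (Conclusion).} By \eqref{mod} and \eqref{n}, $\frac{d}{dt}(n\tau)=\eps\tau^2+\tau'm^2+O(\err+\eps^2\tau^2)$. Fix $\sigma\in(0,1]$ with $\sigma|\tau'|\le1$, and set
$$
\mathcal P=\mathcal K+\eps\chi_\theta-\sigma\eps n\tau,\qquad\mathcal R=\mathcal B+\mathcal K+\eps\chi_\theta .
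$$
Adding \eqref{B}, \eqref{K} and \eqref{chi} as appropriate gives \eqref{Pb} and \eqref{Pc} once $C_\kappa(\delta_\kappa+\sqrt{\eps_\kappa})$ is small compared with $\kappa$. So does \eqref{Pa}, because $|\eps n\tau|\le C\sqrt\eps D$.
\end{proof}

For $\beta\in(0,1]$ and $\kappa\le\beta\sigma/8$, the function $\mathcal E_\beta=\mathcal P+\beta\mathcal R+\eps U(\theta)$ therefore satisfies
\begin{equation}\label{E}
\dot{\mathcal E}_\beta\le-\tfrac12\beta\sigma\eps D,\qquad\mathcal E_\beta\ge\eps U(\theta)+\tfrac14\beta d^2-\kappa\eps\tau^2 .
\end{equation}
We also record a consequence of \eqref{mod} and \eqref{n}. While $d=O(\sqrt\eps)$, the variables $\theta$ and $J=n/\sqrt\eps$ obey, in the time $s=\sqrt\eps\,t$,
\begin{equation}\label{plim}
\theta_s=J+O(\sqrt\eps),\qquad J_s=-U_0'(\theta)+O(\sqrt\eps).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:dyn}}\label{sec:dyn}

\subsubsection*{\bf Decay to the background}

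\begin{Lemma}\label{lem:well}
There are constants $C_1,K>0$ such that every solution entering
$$
\mathcal V=\{w:\ \|w\|^2<\tfrac{16}3,\ H(w)<\tfrac43-C_1\eps\}
$$
decays exponentially in $H^1$. Moreover, $w\in\mathcal V$ whenever $d$ is small and $m\le-K(\rho+\sqrt\eps)$.
\end{Lemma}

\begin{proof}
Let $N=\|w\|^2\le16/3$. The sharp Sobolev inequality $\int|w|^4\le\frac3{16}N^2$, whose optimizer is $Q$, gives
$$
H\ge\tfrac43-\tfrac3{64}\big(\tfrac{16}3-N\big)^2-C\eps N,\qquad\la H'(w),w\ra\ge N\big(1-\tfrac3{16}N-C\eps\big).
$$
For large $C_1$, the first inequality yields $1-\frac3{16}N\ge\sqrt\eps$ in $\mathcal V$. It also shows that $H$ is comparable to $N$ there. By the second inequality and \eqref{bal}, $\mathcal V$ is forward invariant and $\dot H\le-c\eps^{3/2}H$ in $\mathcal V$.

For the last claim we use $L_0Q=Q^3$ and $\la Q^3,\xi\ra=2$ to expand
$$
H(w)=\tfrac43-\tfrac12m^2+\tfrac12\rho^2+O(d^3+\eps),\qquad N=\tfrac{16}3+4m+O(\rho+d^2+\eps).
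$$
Both conditions defining $\mathcal V$ follow if $K$ is large.
\end{proof}

\subsubsection*{\bf Solutions starting near the resonant orbit}

\begin{Lemma}\label{lem:res}
There is $\delta_0>0$ such that, for small $\eps$, the conclusion of Theorem~\ref{thm:dyn} holds whenever $d(0)\le\delta_0$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:well} we may assume that $w$ never enters $\mathcal V$. We use $\mathcal E=\mathcal E_1$ and choose constants in the following order: $K_1,K_2$ large, then $\kappa$ small compared with $1/K_1$, then $\delta_0$ and $\eps$ small.

\emph{Step 1 (Eventually $d=O(\sqrt\eps)$).} Let
$$
\Xi_1=\mathcal E-\eps\bar U\theta=\tfrac12d^2+O(\kappa d^2+\eps),\qquad\Xi_2=K_1\mathcal R,\qquad\Xi=\max\{\Xi_1,\Xi_2\}.
$$
Consider a time at which $\Xi\ge K_2\eps$. Then $D\le C\Xi$. If $\Xi=\Xi_2$, then \eqref{Pa} and \eqref{Pc} give
$$
\dot\Xi_2\le-2\eps\Xi+3K_1\kappa\eps D\le-\eps\Xi .
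$$
If $\Xi=\Xi_1$, then $d^2\ge\Xi/2$, while $\rho^2\le2\mathcal R+2\kappa D\le(2/K_1+C\kappa)\Xi$. Hence $|m|\ge d/2$ and $|m|\ge K(\rho+\sqrt\eps)$. Since $w\notin\mathcal V$, Lemma~\ref{lem:well} forces $m>0$, and so $\dot\theta>0$ by \eqref{mod}. Now \eqref{E} gives $\dot\Xi_1\le\dot{\mathcal E}\le-c\eps\Xi$. Altogether,
$$
\Xi(t)\le\max\{\Xi(0)\eu^{-c\eps t},K_2\eps\}.
$$
The solution thus stays in the region $d\le\delta_\kappa$ and is global. For large $t$ it satisfies $d\le K_3\sqrt\eps$, where $K_3$ depends only on $F$.

\emph{Step 2 (The phase is bounded).} By \eqref{E}, $\theta$ is bounded above. Suppose that there are solutions with $\eps_j\to0$ and $f_j\to f$ whose phases are not bounded below. For the limit $f$, choose $\theta_*$ with $U_0'(\theta_*)>0$ and $U_0(\theta)<U_0(\theta_*)$ for all $\theta<\theta_*$. One can take $\theta_*=\pi$ if $f\le f_0$, and $\theta_*$ slightly to the left of $-\theta_0$ if $f>f_0$. Every orbit of \eqref{pend} that starts at $\theta_*$ with $J\le0$ has $J\to-\infty$, by conservation of $\frac12J^2+U_0$.

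The $j$-th solution reaches $\theta_*+2\pi\Z$ with $\dot\theta\le0$ at arbitrarily late times, when the bound $d\le K_3\sqrt{\eps_j}$ is in force. We restart at such a time. By \eqref{plim}, a subsequence converges locally uniformly in $s$ to an orbit of the type just described. This contradicts $|J|\le CK_3$. So $\theta$ is bounded if $\eps$ is small.

\emph{Step 3 (Convergence).} From here on constants may depend on $\eps$ and $f$. By Step~2 and \eqref{E}, $\mathcal E$ decreases to a finite limit $\mathcal E_\infty$, and $D$ is integrable in time. Pick $t_j\to\infty$ with $D(t_j)\to0$ and $\theta(t_j)\to\theta_\infty$. Then $\tau(\theta_\infty)=0$ and $\mathcal E_\infty=\eps U(\theta_\infty)$. This zero of $\tau$ has order at most two, so $|U(\theta)-U(\theta_\infty)|\le C|\tau(\theta)|^{3/2}$ near $\theta_\infty$. While $\theta$ stays in this neighborhood, we get $0\le\mathcal E-\mathcal E_\infty\le CD^{3/4}$. Hence, by \eqref{E} and \eqref{mod},
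$$
|\dot\theta|+|\dot y|\le C\sqrt D\le-C\tfrac{d}{dt}(\mathcal E-\mathcal E_\infty)^{1/3}.
$$
(If $\mathcal E=\mathcal E_\infty$ at some time, the solution is stationary from then on.) Integrating from $t_j$ with $j$ large shows that $\theta$ never leaves the neighborhood and that $\theta$ and $y$ converge. The second inequality in \eqref{E} then gives $d\to0$. So $w$ converges to a translate of $z_{\theta_\infty}$.

If $f\ne f_*$, the zero is simple and $\mathcal E-\mathcal E_\infty\le CD$. Then $\mathcal E-\mathcal E_\infty$ decays exponentially, and by the same inequalities so does the distance of $w$ from its limit.
\end{proof}

\subsubsection*{\bf Solutions starting near an arbitrary soliton}
The functional
$$
G=H_0-M+\frac{M^3}{12}-\frac{P^2}{M}
$$
is conserved by NLS. It is invariant under rotations, translations and multiplication by $\eu^{\iu kx}$, and homogeneous under scaling. Both $G$ and $G'$ vanish on the solitons, and $\la G''(Q)v,v\ra=\la L\Pi v,\Pi v\ra$. Near the solitons with parameters in a compact set $\Sigma'$, it is therefore comparable to the squared $H^1$-distance from the soliton family. We work in such a neighborhood and let constants depend on $\Sigma'$. Along \eqref{weq} we have $\dot G=\eps\la G'(w),X_1(w)\ra$. The right-hand side is a priori only $O(\eps\sqrt G)$, but it is smaller on average.

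\begin{Lemma}\label{lem:av}
There are $c,C_2>0$ such that, for all small $\alpha>0$ and $T_\alpha=c\alpha^{-4}$, every NLS solution starting in this neighborhood with $G\le\alpha^2$ satisfies
$$
\int_0^{T_\alpha}|\la G'(w),X_1(w)\ra|\,dt\le C_2\alpha^2T_\alpha .
$$
\end{Lemma}

\begin{proof}
It suffices to write $w(t)=\Phi(t)+\tilde v(t)$ with solitons $\Phi(t)$ and
\begin{equation}\label{disp}
\sup_t\|\tilde v\|+\|\tilde v\|_{L^4(0,T_\alpha;L^\infty)}\le C\alpha .
\end{equation}
Indeed, $G''(\Phi)X_1(\Phi)$ is bounded in $L^1$. The integrand is thus at most $C(\|\tilde v\|_{L^\infty}+\|\tilde v\|^2)$, and H\"older's inequality gives the claim.

To prove \eqref{disp}, we use the scaling and Galilean symmetries of NLS to arrange $\Lambda(w)=2$. By conservation of $G$, $M$ and $P$, the solution then stays $O(\alpha)$-close to $\mathcal O$. We apply \eqref{veq} with $\eps=0$ and $q=Q$. By \eqref{Lam}, $|m|+|p|\le C\|v\|_{L^\infty}^2$, and hence $\|v\|_{L^\infty}\le2\|r\|_{L^\infty}$. The system for $(\dot\theta,\dot y)$ involves only pairings of $v$ and its powers with Schwartz functions. It therefore gives $|\dot\theta|+|\dot y|\le C\|r\|_{L^\infty}^2$. Applying $\Pi$ to \eqref{veq}, we get $r_t=Ar+\Pi(F_1+F_2)$ with
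$$
F_1=\iu Q(2|v|^2+v^2),\qquad F_2=\iu|v|^2v-\iu\dot\theta v+\dot yv_x .
$$
Here $\|F_1\|_{L^1}\le C\|r\|_{L^\infty}^2$ and $\|F_2\|_{L^2}\le C\alpha\|r\|_{L^\infty}^2$. By \eqref{str}, the norm $a(T)=\|r\|_{L^4(0,T;L^\infty)}$ satisfies
$$
a(T)\le C\alpha+C\big(T^{1/4}+\alpha T^{1/2}\big)a(T)^2 .
$$
A continuity argument yields $a(T)\le2C\alpha$ for $T\le c\alpha^{-4}$ with $c$ small. Undoing the symmetries, and decreasing $c$ if necessary, gives \eqref{disp}.
\end{proof}

Suppose now that Theorem~\ref{thm:dyn} is false. Then its conclusion fails for a sequence of solutions $w_j$ with $\eps_j\to0$ and $f_j\le F$, whose initial distance from the solitons with parameters in $\Sigma$ tends to zero. By Lemmas~\ref{lem:well} and~\ref{lem:res}, we reach a contradiction if we show that $w_j$ enters $\mathcal V$ or $\{d\le\delta_0\}$ for some large $j$.

Let $b\ge1$ bound $\eta$ and $|k|$ on $\Sigma$. Choose $0<\eta_*<\min_\Sigma\eta$ so small that the solitons with $\eta=\eta_*$ and $|k|\le b$ satisfy $\|\Phi\|^2<16/3$ and $H_0(\Phi)<4/3$. Put $\Sigma'=[\eta_*/2,b+1]\times[-b-1,b+1]$. We regard $\eta_j=M(w_j)/2$ and $k_j=P(w_j)/M(w_j)$ as functions of the slow time $s=\eps_jt$, and follow them while they remain in $\Sigma'$.

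\emph{Step 1 ($G(w_j)\to0$ uniformly for bounded $s$).} Fix a small $\alpha>0$, and suppose that $G(w_j(t_0))\le\alpha^2$. On $[t_0,t_0+T_\alpha]$, the solution $w_j$ is $O_\alpha(\eps_j)$-close in $H^1$ to the NLS solution with the same value at $t_0$. For large $j$, Lemma~\ref{lem:av} then shows that $G(w_j)$ increases by at most $2C_2\eps_j\alpha^2T_\alpha$ on this interval. We start from $G(w_j(0))\to0$ and chain such intervals. This gives $G(w_j)\le\alpha^2$ for $s\le s_0:=1/(8C_2)$ and large $j$. Since $\alpha$ is arbitrary and $s_0$ does not depend on it, $G(w_j)\to0$ uniformly on $[0,s_0]$. Repeating the argument proves the claim.

\emph{Step 2 (The slow limit).} The functions $(\eta_j,k_j)$ are uniformly Lipschitz in $s$, so a subsequence converges locally uniformly to some $(\eta,k)$. On solitons,
$$
H_0=2\eta-\tfrac23\eta^3+2\eta k^2,\qquad\la H_0'(\Phi),\Phi\ra=4\eta(1-\eta^2+k^2).
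$$
By Step~1 we may pass to the limit in the integrated form of \eqref{bal}. The momentum balance gives $(\eta k)_s=-2\eta k$. Inserting this into the energy balance gives
$$
(1-\eta^2-k^2)(\eta_s+2\eta)=0\quad\text{for almost every }s .
$$
Off the circle $\eta^2+k^2=1$ we thus have $\eta_s=-2\eta$ and $k_s=0$. In particular $\eta\le b$ and $|k|\le b$, so the limit stays in the interior of $\Sigma'$ as long as $\eta\ge\eta_*$.

If $\eta$ reaches $\eta_*$, then $w_j$ enters $\mathcal V$ for large $j$. Otherwise $k\to0$ as $s\to\infty$. Then $(\eta,k)$ comes arbitrarily close to $(1,0)$, for if not, it would eventually avoid the circle and $\eta$ would tend to zero. So $w_j$ enters $\{d\le\delta_0\}$ for large $j$. This completes the proof of Theorem~\ref{thm:dyn}. \qed

\subsection{Proof of Theorem~\ref{thm:basin}}\label{sec:basin}
Here $\theta_\pm=\pm\theta_0+O(\eps)$, and constants may depend on $f$ and on the bound for $\nu$. The data satisfy $d(0)=O(\sqrt\eps)$ and $\theta(0)=\theta+O(\sqrt\eps)$. Expanding the mass gives $m(0)=\sqrt\eps J+O(\eps)$.

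\subsubsection*{\bf Capture}
In case (i), \eqref{Pa} gives
$$
\mathcal E_\beta(0)/\eps\le\tfrac12J^2+U_0(\theta)+C(\beta+\kappa)+o(1).
$$
We choose $\beta$ and then $\kappa$ so small that $\mathcal E_\beta(0)\le\eps(U(\theta_-)-\gamma)$ and $\kappa\tau^2\le\gamma/2$ for a fixed $\gamma>0$. By \eqref{E},
$$
U(\theta(t))+\frac{\beta d(t)^2}{4\eps}\le U(\theta_-)-\frac\gamma2 .
$$
Hence $\theta(t)$ cannot reach $\theta_-$ or $\theta_-+2\pi$, and $d$ remains $O(\sqrt\eps)$ for all times. By Lemma~\ref{lem:res} the solution converges. The only zero of $\tau$ between $\theta_-$ and $\theta_-+2\pi$ is $\theta_+$, which proves (i).

\subsubsection*{\bf Escape}
In case (ii), we may assume by compactness that $(\theta,J)$ converges to a point of $\mathcal D_{\rm out}$ as $\eps\to0$. The orbit of \eqref{pend} through this point has $J(s)\to-\infty$. Fix $\kappa\le\min\{1/4,(4K)^{-2}\}$ and $s_1>0$. On $[0,s_1/\sqrt\eps]$ we have $\dot n=O(\eps)$ and $\dot{\mathcal R}\le\kappa\eps D$. Together with \eqref{Pa} and a continuity argument, this gives $d\le C_{s_1}\sqrt\eps$ on that interval. For small $\eps$ it also gives
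$$
\rho^2\le C_3\eps+4\kappa m^2,
$$
with $C_3$ independent of $s_1$. By \eqref{plim}, at the end of the interval $m/\sqrt\eps$ converges to $J(s_1)$. If $s_1$ was chosen large enough, then $m\le-K(\rho+\sqrt\eps)$ at that time. Lemma~\ref{lem:well} proves (ii).

\subsubsection*{\bf The radius of the basin}
Data $u_++\sqrt\eps\,\eu^{\iu\theta_0}\nu$ are of the form considered, with $\theta=\theta_0$ and $J=\la\nu,Q\ra+O(\sqrt\eps)$. Since $\sqrt2\pi f=4/\cos\theta_0$, we have $U_0(-\theta_0)-U_0(\theta_0)=8(\tan\theta_0-\theta_0)$. Put $J_c=4\sqrt{\tan\theta_0-\theta_0}$. Then $(\theta_0,J)$ belongs to $\mathcal D$ if $|J|<J_c$, and to $\mathcal D_{\rm out}$ if $J<-J_c$. By (i) and (ii), $R(\eps)/\sqrt\eps$ converges to $J_c/\|Q\|_{H^{-1}}$. Finally, Plancherel's theorem and a residue computation give
$$
\|Q\|_{H^{-1}}^2=\la L_0^{-1}Q,Q\ra=\pi\int_\R\frac{\sech^2(\pi k/2)}{1+k^2}\,dk=\frac{\pi^2}3 .
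$$
This proves (iii).

\subsubsection*{\bf The decay rate}
Fix a small $\eps$, on which constants may now depend. Since $\Gamma'(\theta_+)=-\sqrt2\pi\eps f\sin\theta_0+O(\eps^2)$, the roots of \eqref{char} are distinct and have real part $-\eps$. By the spectral decomposition in Section~\ref{sec:ex}, we therefore have $\eu^{t(\mathcal A-\eps)}=\Pi^0+O(\eu^{-\eps t})$ for $t\ge0$. Moreover, $\eu^{t\mathcal A}$ is bounded on even functions uniformly in $t\in\R$.

Suppose that $u$ converges to a translate of $u_+$, without loss of generality to $u_+$ itself. The difference $v=u-u_+$ solves $v_t=(\mathcal A-\eps)v+O(\|v\|^2)$. By Theorem~\ref{thm:ex}, $\|v\|\le C\eu^{-\gamma t}$ for some $\gamma>0$. We integrate $\Pi^0v$ backward from $t=\infty$ and $(I-\Pi^0)v$ forward from $t=0$. If $2\gamma\ne\eps$, this improves $\gamma$ to $\min\{2\gamma,\eps\}$. Finitely many such steps give $\|v\|\le C\eu^{-\eps t}$.

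If $v_0$ is even, then $V=\eu^{\eps t}\eu^{-t\mathcal A}v$ satisfies $\|V_t\|\le C\eu^{-\eps t}\|V\|^2$. For small $v_0$ it follows that $\|V(t)-v_0\|\le C\|v_0\|^2$ for all $t\ge0$. Since $\|V\|$ is comparable to $\eu^{\eps t}\|v\|$, the two-sided bound in (iv) follows. \qed

\end{document}
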